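\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Characterizing Entanglement Sources with a Finite-Data Information Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an information criterion for convex models of an entanglement source that is guaranteed to approximate the Bayesian evidence. The guarantee holds for every data set and every choice of POVMs. The error is at most a universal constant times the effective number of measured parameters, whatever the sample size, Hilbert-space dimension or rank of the state. For the full quantum model and for Bell-diagonal models the criterion requires one convex optimization and one determinant, and the constant is 2.1. We also determine the large-sample penalty at the boundary of state space, where the error of the usual Bayesian information criterion can be unbounded. We find separable states for which the posterior probability of entanglement tends to one, even under complete tomography, and we use the new criterion to obtain error bars that remain valid for such states.
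\end{abstract}

\maketitle

\section{Introduction}

An experiment on an entanglement source ends with a finite list of detector clicks, from which every claim about the source must be inferred. Lougovski and van Enk \cite{LvE} proposed to do this in two steps. Akaike's criterion or the Bayesian information criterion (BIC) selects a model of the source. Bayesian updating within that model then gives a probability of entanglement, together with error bars on any entanglement measure.

The Bayesian part of this program rests on one integral, the \emph{evidence} $Z$, which is the likelihood $L$ averaged over a model. Ratios of evidences compare models, and they also give the probability of entanglement. For $N$ data and $K$ measured parameters, the BIC \cite{Schwarz} is the approximation
\begin{equation}\label{BIC}
\log Z\approx\log L_{\max}-\tfrac{K}{2}\log N .
\end{equation}
Its derivation assumes that $N$ is large and that the true state lies well inside the model. A good source, however, produces nearly pure states, and these lie near the boundary.

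Information criteria have since been applied widely in tomography \cite{Yin,Guta}, and the boundary is known to invalidate their usual justification \cite{Scholten}. The available remedies are asymptotic or conditional. Singular learning theory \cite{Watanabe} replaces $K/2$ by an exponent that depends on the unknown state. The singular BIC \cite{Drton} needs those exponents as input, and has an error that is bounded in probability as $N\to\infty$. The quantum criterion of Ref.~\cite{Yano} estimates a predictive loss, asymptotically and for complete measurements. Finite-sample bounds on Laplace's approximation \cite{Pati,Spokoiny,Katsevich} require a log-likelihood that is close to quadratic near its maximum. Finally, $Z$ can be estimated to any accuracy by randomized sampling \cite{LV06}, at a high polynomial cost and without yielding a formula.

Here we give a formula with a guarantee that needs none of these conditions. Our first and main result is a criterion $\Omega$ satisfying
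\[
|\log Z-\Omega|\le 2.1\,\kappa,\qquad \kappa\le K+1,
\]
for the full quantum model and the standard symmetric models. Here $\kappa$ is an effective number of parameters, computed from the data. The same holds for every convex model, the separable states included, with another universal constant. To our knowledge, no earlier criterion has an error bound that is uniform in the data, the measurements and the dimension.

Our second result concerns the probability of entanglement. We find the correct coefficient of $\log N$ for the models of Ref.~\cite{LvE} and for their separable parts. The two coefficients can differ even when the true state is separable, and Bayesian updating then becomes certain of entanglement that is not there.

The formula for $\Omega$ is a saddle-point approximation, of the kind used for volumes of polytopes by Barvinok and Hartigan \cite{BH}. The closest guarantee we know is that of Barvinok and Rudelson \cite{BR}, whose error in the log-volume is proportional to the number of linear constraints. Ref.~\cite{DLR} treats spectrahedra with few constraints. Writing $Z$ as a volume takes one constraint per distinct outcome, and there may be $N$ of those, so these results do not give our bound. A Hessian determinant also stands in for a mixture integral in online portfolio selection \cite{JOG}, where losses proportional to $\log N$ are acceptable.

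Section \ref{sec:method} defines the criterion and proves its accuracy. Section \ref{sec:testing} derives the large-sample penalty and the error bars. Section \ref{sec:examples} works out examples, and Section \ref{sec:conc} discusses the scope of the results.

\section{Evaluating the Bayesian Evidence}\label{sec:method}

\subsection{Method}

A \emph{model} $M$ is a compact convex set of density matrices, of dimension $D-1$, with the flat prior. The data are the POVM elements $\Pi_1,\dots,\Pi_N$ that clicked, listed with repetition. Thus
\[
L(\rho)=\prod_{a=1}^N\Tr\Pi_a\rho,\qquad Z_M=\int_M L(\rho)\,d\rho ,
\]
with $\int_Md\rho=1$. We assume that no $\Pi_a$ has probability zero throughout $M$, since otherwise $Z_M=0$. Let $K+1$ be the dimension of the span of the identity and the $\Pi_a$, regarded as functions on $M$.

We call $M$ a \emph{block model} if it is an injective linear image of the set of block-diagonal density matrices with block sizes $d_\beta$. We then pull the $\Pi_a$ back to the blocks. The set of all states is a block model with one block. The Bell-diagonal states have four blocks of size one. The two-parameter noise family of Ref.~\cite{LvE} fills a triangle, and so has three blocks of size one when given the flat prior.

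The criterion is computed in four steps.
\begin{enumerate}
\item On the cone of unnormalized states $W=t\rho$, with $t\ge0$ and $\rho\in M$, define
\[
\varphi(\theta)=\frac{\int e^{-\Tr\theta W}dW}{\int e^{-\Tr W}dW}.
\]
For a block model, $\varphi(\theta)=\prod_\beta(\det\theta_\beta)^{-d_\beta}$.
\item With $\theta(x)=\openone-\sum_ax_a\Pi_a$, minimize the convex function
\[
G(x)=\log\varphi(\theta(x))-\sum_a\log x_a
\]
over $x_a>0$. Call the minimum $G_*$.
\item At the minimizer, form the positive semidefinite matrix
\[
C_{aa'}=x_ax_{a'}\,\partial_a\partial_{a'}\log\varphi(\theta(x)).
\]
\item Report
\begin{align}
\Omega&=G_*-N+\log\frac{\Gamma(D)}{\Gamma(N+D)}\nonumber\\
&\quad-\tfrac12\log\det(\openone+C),\label{Omega}\\
\kappa&=\Tr\, C(\openone+C)^{-1}.\label{kappa}
\end{align}
\end{enumerate}
The minimizer exists and is unique. Indeed, the domain of $G$ is bounded, and $G$ is strictly convex and diverges at its boundary. Equal outcomes get equal $x_a$, so in practice there is one variable per distinct outcome.

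\begin{theorem}\label{main}
There is a universal constant $A$ such that, for every model and every data set,
\begin{equation}\label{bound}
-\tfrac53\,\kappa\le\log Z_M-\Omega\le A\,\kappa ,
\end{equation}
and $\kappa\le K+1$. For block models one may take $A=2.1$.
\end{theorem}

The theorem is deterministic. It therefore covers adaptive measurements, outcomes that never occurred, and models that are wrong.

For the model of all $d\times d$ density matrices the result takes a familiar form. Let $\rho_*$ maximize $L(\rho)(\det\rho)^d$. This is the hedged maximum-likelihood estimate of Blume-Kohout \cite{hedged}, with hedging exponent $d$. It satisfies
\[
\sum_a\frac{\Pi_a}{\Tr\Pi_a\rho_*}+d\rho_*^{-1}=(N+d^2)\openone .
\]
Hence $\nabla G=0$ at $x_a^{-1}=(N+d^2)\Tr\Pi_a\rho_*$. With $g(y)=y\log y-y-\log\Gamma(y)$, substitution gives
\begin{align}
\Omega&=\log L(\rho_*)+d\log\det(d\rho_*)\nonumber\\
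&\quad-\tfrac12\log\det(\openone+C)+g(N+d^2)-g(d^2),\label{full}\\
C_{aa'}&=\frac{\Tr\Pi_a\rho_*\Pi_{a'}\rho_*}{d\,(\Tr\Pi_a\rho_*)(\Tr\Pi_{a'}\rho_*)}.\nonumber
\end{align}
Here also $\kappa\le\Tr C\le N/d$, so the bound improves further when data are scarce.

\subsection{Reduction to a single expectation value}

Under the weight $e^{-\Tr W}$, the state $W/\Tr W$ is uniform on $M$. It is independent of $\Tr W$, which has a Gamma distribution of shape $D$. The average of $\prod_a\Tr\Pi_aW$ is therefore $Z_M\Gamma(N+D)/\Gamma(D)$.

Now let $\E$ refer to the normalized weight $e^{-\Tr\theta W}$ at the minimizer, and put $U_a=x_a\Tr\Pi_aW\ge0$. The condition $\nabla G=0$ says that $\E U_a=1$, and $C$ is the covariance matrix of $U$. In particular $\kappa\le\operatorname{rank}C\le K+1$. Since $\Tr W=\Tr\theta W+\sum_aU_a$, we get
\[
Z_M\frac{\Gamma(N+D)}{\Gamma(D)}=e^{G_*-N}Q,\qquad
Q=\E\prod_aU_ae^{1-U_a}.
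\]
Thus we have the exact relation
\begin{equation}\label{reduce}
\log Z_M-\Omega=\log Q+\tfrac12\log\det(\openone+C).
\end{equation}

We will use Pr\'ekopa's theorem \cite{Prekopa}, which states that marginals of log-concave functions are log-concave. It allows us to write $U_a=1+b_a\cdot Y$. Here $Y$ is an affine function of $W$ with values in $\mathbb R^r$, $r=\operatorname{rank}C$. It has a log-concave law $\nu$, zero mean and identity covariance. Let $B$ be the matrix with rows $b_a$. Then $C=BB^T$, and the eigenvalues $\mu_1\ge\dots\ge\mu_r>0$ of $J=B^TB$ are the nonzero eigenvalues of $C$.

\subsection{Lower bound}

The difficulty is that $\log U_a$ diverges at zero, so the log-likelihood admits no quadratic lower bound. On average, however, it does.

\begin{lemma}\label{log}
If $U\ge0$ has a log-concave density and mean one, then $-\E\log U\le\frac53\operatorname{Var}U$.
\end{lemma}

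\begin{proof}
We have $-\E\log U=\E(U-1-\log U)$. For $U\ge1$ the integrand is at most $(U-1)^2/2$. Let $F$ be the distribution function. The region $U<1$ contributes
\[
\int_0^1F(u)\frac{1-u}{u}\,du\quad\text{and}\quad 2\int_0^1F(u)(1-u)\,du
\]
to $\E(U-1-\log U)$ and to the variance, respectively.

The function $-\log(1-F)$ is convex and vanishes at zero. It is at most one at $u=1$, because a log-concave variable exceeds its mean with probability at least $1/e$ \cite{LV07}. So on $[0,1]$ we have $F(u)=1-e^{-us(u)}$, with $s\le1$ nondecreasing. Since $y/(e^y-1)$ decreases in $y$, the ratio $(1-e^{-us})/(1-e^{-u})$ is nondecreasing in $u$ for fixed $s\le1$. It also increases with $s$. Hence $F(u)/(1-e^{-u})$ is nondecreasing.

Apply Chebyshev's integral inequality to this ratio and the decreasing function $1/u$, with weight $w(u)=(1-e^{-u})(1-u)$. The quotient of the two contributions is then at most
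\[
\frac{\int_0^1w(u)u^{-1}du}{2\int_0^1w(u)\,du}\le\frac{31/72}{1-2/e}<\frac53 ,
\]
where we used $1-e^{-u}\le u-u^2/2+u^3/6$.
\end{proof}

Put $c=5/3$, and write $S(\cdot\|\cdot)$ for relative entropy. We use the Gibbs principle,
\[
\log\E_\nu e^{f}\ge\E_{\nu'}f-S(\nu'\|\nu),
\]
in which equality holds for $\nu'\propto e^f\nu$.

Choose $\xi$ such that the log-concave law
\[
\nu_0(dy)\propto e^{-c|By|^2+\xi\cdot y}\,\nu(dy)
\]
has mean zero. This is possible because the logarithm of its normalization is finite, convex and coercive in $\xi$, the origin being interior to the support of $\nu$. Define
\[
\Psi(z)=\log\E_\nu\exp\left[-c|B(Y-z)|^2+\xi\cdot(Y-z)\right].
\]
By Pr\'ekopa's theorem $\Psi$ is concave. Under $\nu_0$ each $U_a$ satisfies the hypotheses of Lemma \ref{log}. So the Gibbs principle gives
\begin{equation}\label{low1}
\log Q\ge-c\,\E_{\nu_0}|BY|^2-S(\nu_0\|\nu)=\Psi(0).
\end{equation}

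To bound $\Psi(0)$, introduce a fictitious observation $O=BY+\eta$, with $Y\sim\nu$ and independent standard Gaussian noise $\eta$. Let $\nu_O$ be the conditional law of $Y$, and let $\hat Y$ be its mean. The Gibbs principle with trial law $\nu_O$ gives
\[
\Psi(\hat Y)\ge-c\,\E\big[|B(Y-\hat Y)|^2\,\big|\,O\big]-S(\nu_O\|\nu).
\]
We now average over $O$. On the left, concavity and $\E\hat Y=0$ give $\E\Psi(\hat Y)\le\Psi(0)$. On the right, the mean-square error is at most that of the best linear estimator, namely
\[
\Tr\left[C-C(\openone+C)^{-1}C\right]=\kappa .
\]
The average of $S(\nu_O\|\nu)$ is the mutual information of $Y$ and $O$. It is at most $\frac12\log\det(\openone+C)$, because Gaussians maximize entropy at fixed covariance. Hence
\[
\Psi(0)\ge-c\kappa-\tfrac12\log\det(\openone+C).
\]
With Eqs.~(\ref{reduce}) and (\ref{low1}), this proves the lower bound in (\ref{bound}).

\subsection{Upper bound}

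Let $\ell\ge1$ be such that, for every $n$, each $n$-dimensional orthogonal projection of $Y$ has density at most $\ell^n$. The slicing theorem of Klartag and Lehec \cite{KL} supplies a universal $\ell$. It states that every log-concave density on $\mathbb R^n$ with identity covariance is bounded by the $n$th power of a universal constant.

For $t\ge-1$ we have
\begin{equation}\label{mix}
(1+t)e^{-t}\le(1+|t|)e^{-|t|}=\E_\chi\, e^{-t^2/2\chi^2},
\end{equation}
where $\chi$ has density $\sqrt{2/\pi}\,\chi^2e^{-\chi^2/2}$ on $(0,\infty)$, and mean $\sqrt{8/\pi}$. The inequality follows from $e^{2s}\le(1+s)/(1-s)$ for $0\le s<1$. The equality follows by differentiating
\[
\int_0^\infty e^{-s\chi^2/2-t^2/2\chi^2}d\chi=\sqrt{\frac{\pi}{2s}}\;e^{-\sqrt s|t|}
\]
at $s=1$. Using an independent $\chi_a$ for each factor of $Q$, we obtain
\[
Q\le\E_\chi\E_\nu\, e^{-Y^TJ_\chi Y/2},\qquad J_\chi=\sum_a\chi_a^{-2}b_ab_a^T .
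\]

Fix $n\le r$, and let the rows of $R$ be the $n$ leading orthonormal eigenvectors of $J$. In the exponent, keep only the $n$ leading eigendirections of $J_\chi$, and bound the density of that projection by $\ell^n$. By eigenvalue interlacing, the product of the retained eigenvalues is at least $\det RJ_\chi R^T$. Therefore
\[
\E_\nu\, e^{-Y^TJ_\chi Y/2}\le(\ell\sqrt{2\pi})^n\det(RJ_\chi R^T)^{-1/2}.
\]
As in proofs of the Brascamp--Lieb inequality \cite{Barthe}, we expand by the Cauchy--Binet formula:
\[
\det RJ_\chi R^T=\mu_1\cdots\mu_n\sum_{|I|=n}w_I\prod_{a\in I}\chi_a^{-2}.
\]
The weights $w_I\ge0$ do not depend on $\chi$, and they sum to one. Convexity of $y^{-1/2}$ then gives
\[
\E_\chi\det(RJ_\chi R^T)^{-1/2}\le(8/\pi)^{n/2}(\mu_1\cdots\mu_n)^{-1/2}.
\]
So $Q\le\prod_{j\le n}4\ell/\sqrt{\mu_j}$. The number of factors $N$ has dropped out.

Let $\tau=16\ell^2$, and take $n$ to be the number of $\mu_j$ exceeding $\tau$. Equation (\ref{reduce}) yields
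\[
\log Z_M-\Omega\le\tfrac12\sum_j\log\big[(1+\mu_j)\min(1,\tau/\mu_j)\big].
\]
Divided by $\mu_j/(1+\mu_j)$, the $j$th term increases for $\mu_j<\tau$ and decreases for $\mu_j>\tau$. The upper bound in (\ref{bound}) thus holds with
\begin{equation}\label{A}
A=\tfrac12(1+1/\tau)\log(1+\tau).
\end{equation}

\subsection{The constant for block models}

For block models we can do without the slicing theorem. The following argument combines a Stein identity, whose use for entropy bounds goes back to Ref.~\cite{NPS}, with a transport argument in the manner of Ref.~\cite{CE}.

\begin{lemma}\label{wishart}
For block models one may take $\ell=e^{3/2}/\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
The matrices $X_\beta=\theta_\beta^{1/2}W_\beta\theta_\beta^{1/2}$ are independent. Each is distributed as $HH^\dagger$, where $H$ is a $d_\beta\times d_\beta$ matrix of standard complex Gaussians. An $n$-dimensional projection of $Y$, which we again call $Y$, has components
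\[
Y_j=\sum_\beta\Tr A_{j\beta}(X_\beta-d_\beta\openone).
\]
The Hermitian $A_j$ are orthonormal for the inner product $\langle A,A'\rangle=\sum_\beta d_\beta\Tr A_\beta A'_\beta$. Gaussian integration by parts in $H$ gives, for Lipschitz functions $f$,
\begin{align}
\E\,Y_if(Y)&=\sum_j\E\,T_{ij}\,\partial_jf(Y),\label{stein}\\
T_{ij}&=\sum_\beta\operatorname{Re}\Tr A_{i\beta}A_{j\beta}X_\beta .\nonumber
\end{align}

We first show that $\E\log\det T\ge-n$. Put $\tilde X=\bigoplus_\beta X_\beta/d_\beta$. Then $T$ is the compression of the positive map $\mathcal T:A\mapsto(\tilde XA+A\tilde X)/2$ to the span of the $A_j$. The eigenvalues of $\mathcal T$ are arithmetic means of pairs of eigenvalues of $\tilde X$. Jensen's inequality in an eigenbasis of $T$, followed by the arithmetic-geometric mean inequality, gives
\begin{align*}
\log\det T&\ge\sum_j\langle A_j,(\log\mathcal T)A_j\rangle\\
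&\ge\sum_{j,\beta}d_\beta\Tr A_{j\beta}^2\log\tilde X_\beta .
\end{align*}
By unitary invariance, $\E\log\tilde X_\beta$ is a multiple of the identity. The determinant of $X_\beta$ is distributed as a product of independent Gamma variables of shapes $1,\dots,d_\beta$. With $\psi$ the digamma function, the multiple is therefore
\[
\frac1{d_\beta}\sum_{j=1}^{d_\beta}\psi(j)-\log d_\beta=\psi(d_\beta+1)-1-\log d_\beta\ge-1 .
\]
This proves the claim.

Next we smooth $Y$ with an independent standard Gaussian $\eta$, setting $Y_\epsilon=\sqrt{1-\epsilon}\,Y+\sqrt\epsilon\,\eta$. This vector has identity covariance and obeys Eq.~(\ref{stein}) with $T_\epsilon=(1-\epsilon)T+\epsilon\openone$. By concavity, $\E\log\det T_\epsilon\ge-n$. Its density $f_\epsilon$ is log-concave and satisfies $-\nabla^2\log f_\epsilon\le\openone/\epsilon$.

Under this Hessian bound, Caffarelli's contraction theorem \cite{Caffarelli} provides a Lipschitz map $\Theta$, the gradient of a convex function, that carries $Y_\epsilon$ to a standard Gaussian. Changing variables in the differential entropy $h$ gives
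\[
\tfrac n2\log(2\pi e)-h(Y_\epsilon)=\E\log\det\nabla\Theta .
\]
For positive matrices we have
\[
\log\det\nabla\Theta+\log\det T_\epsilon\le\Tr T_\epsilon\nabla\Theta-n .
\]
The right side has mean $\E\,Y_\epsilon\cdot\Theta(Y_\epsilon)-n$ by Eq.~(\ref{stein}), and this is nonpositive by the Cauchy--Schwarz inequality. Hence $h(Y_\epsilon)\ge\frac n2\log(2\pi e)-n$.

A log-concave density on $\mathbb R^n$ is bounded by $e^{n-h}$ \cite{BM}. So $f_\epsilon\le(e^{3/2}/\sqrt{2\pi})^n$, and the bound survives the weak limit $\epsilon\to0$.
\end{proof}

We thus have $\tau=8e^3/\pi$, and Eq.~(\ref{A}) gives $A<2.02$. This completes the proof of Theorem \ref{main}.

An error of order $\kappa$ does occur. Take $D$ blocks of size one, measured projectively, with counts $n_i$. The distinct $U_a$ are then independent exponential variables, and $Q=\prod_ie^{n_i}n_i!/(n_i+1)^{n_i+1}$. As all $n_i\to\infty$, we find $\kappa\to D$ and $\log Z_M-\Omega\to D\log(\sqrt{2\pi}/e)\approx-0.08D$.

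\section{Model Testing and the Probability of Entanglement}\label{sec:testing}

Let $M_s$ be the separable part of $M$, and suppose that it has prior probability $p_0>0$. The posterior probability of separability is
\begin{equation}\label{psep}
p_{\rm sep}=p_0\,Z_{M_s}/Z_M .
\end{equation}
Since $M_s$ is convex, Theorem \ref{main} shows that $\log p_{\rm sep}$ equals $\log p_0+\Omega_{M_s}-\Omega_M$ up to $O(K+1)$, for all data. We now ask how these quantities grow with $N$.

\subsection{The correct penalty}

Suppose that finitely many POVMs, each with finitely many outcomes, are measured equally often on independent copies of $\rho_0$. Dividing by the number of settings merges them into one POVM, with outcome probabilities $p_i(\rho)$. Let $q_i=p_i(\rho_0)$. We write $O_P$ for orders of magnitude in probability as $N\to\infty$.

Most models of interest have the form
\begin{equation}\label{spec}
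M=\{\rho\in V:\Tr\rho=1,\ \Xi(\rho)\ge0\}.
\end{equation}
Here $V$ is a linear space of Hermitian matrices, and $\Xi(\rho)$ is either $\rho$ or $\rho\oplus\rho^\Gamma$, with $\Gamma$ the partial transpose. We assume $\Xi(\rho_+)>0$ for some $\rho_+\in M$.

Take $\rho_1\in M$ with $p(\rho_1)=q$, and let $P$ project onto the kernel of $\Xi(\rho_1)$. We say that the measurement \emph{detects the kernel} if, for some constant $c_0$,
\begin{equation}\label{detect}
\Tr P\,\Xi(\rho)\le c_0\sum_{i:\,q_i=0}p_i(\rho)\quad\text{for all }\rho\in M .
\end{equation}
This holds trivially when $P=0$.

We need three spaces of linear functionals on $V$. The space $\mathcal O$ is spanned by the $p_i$. The space $\mathcal N_1$ is spanned by the functionals $\operatorname{Re}\langle u|\Xi(\rho)|v\rangle$ with $u$ in the kernel. Its subspace $\mathcal N_2$ is spanned by those with both $u$ and $v$ in the kernel.

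\begin{theorem}\label{penalty}
Let $M$ be a semialgebraic model, i.e., one described by finitely many polynomial conditions, that contains a state with outcome probabilities $q$. Then there is a rational number $\lambda$ such that
\begin{equation}\label{lam}
\log Z_M=\log L_{\max}-\lambda\log N+O_P(1),
\end{equation}
and the same holds for $\Omega$. If $M$ has the form (\ref{spec}) and the measurement detects the kernel, then
\begin{equation}\label{formula}
2\lambda=\dim\mathcal N_2+\dim(\mathcal O+\mathcal N_1)-1 .
\end{equation}
\end{theorem}

Expansions like (\ref{lam}) are the subject of singular learning theory \cite{Watanabe}, where a $\log\log N$ term may also appear. Convexity excludes that term. The two scales $N^{-1}$ and $N^{-1/2}$ in the proof are familiar from classical boundary problems \cite{BG}. For $P=0$, Eq.~(\ref{formula}) reduces to the BIC.

\begin{proof}
Let $\Delta(\rho)=\sum_i(\sqrt{p_i(\rho)}-\sqrt{q_i})^2$, and let $v(t)$ be the prior mass of $\{\Delta\le t\}$. The function $\Delta$ is convex and vanishes somewhere on $M$. Shrinking toward such a point gives
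\begin{equation}\label{double}
v(st)\le s^{D-1}v(t)\qquad(s\ge1).
\end{equation}

The observed frequencies obey $f_i=q_i+O_P(N^{-1/2})$, with $f_i=0$ whenever $q_i=0$. Therefore $NS(f\|q)=O_P(1)$. We have
\[
\log\frac{L(\rho)}{L(\rho_0)}=NS(f\|q)-NS(f\|p(\rho)),
\]
so $\log L_{\max}=\log L(\rho_0)+O_P(1)$. Relative entropy dominates the squared Hellinger distance, and the triangle inequality then gives $S(f\|p)\ge\Delta/2-S(f\|q)$. Hence
\[
L(\rho)/L(\rho_0)\le e^{O_P(1)-N\Delta(\rho)/2}.
\]
By (\ref{double}), the integral of $e^{-N\Delta/2}$ is $O(v(1/N))$. Conversely, uniformly on $\{\Delta\le1/N\}$,
\[
S(f\|p)\le\sum_{q_i>0}\frac{(f_i-p_i)^2}{p_i}+\sum_{q_i=0}p_i=O_P(1/N).
\]
Together these bounds give
\[
\log Z_M=\log L_{\max}+\log v(1/N)+O_P(1).
\]

The volume of a convex body equals that of its largest inscribed simplex, up to a factor depending only on the dimension. For the bodies $\{\Delta\le t\}$ the simplex volume is a positive semialgebraic function of $t$. As $t\to0$, such a function is asymptotic to a constant times a rational power of $t$ \cite{BCR}. This proves (\ref{lam}), and Theorem \ref{main} transfers it to $\Omega$.

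To prove (\ref{formula}), choose coordinates on $V$ in three groups. The first group is a basis of $\mathcal N_2$. The second, together with the trace, extends it to a basis of $\mathcal O+\mathcal N_1$. The third completes a basis of all functionals. Consider boxes of unit-trace matrices whose sides in the three groups are proportional to $N^{-1}$, $N^{-1/2}$ and $1$. Their volume is proportional to $N^{-\lambda}$, with $\lambda$ as in (\ref{formula}).

If $\Delta(\rho)\le1/N$, then (\ref{detect}) gives $P\Xi(\rho)P=O(N^{-1})$, and positivity gives $P\Xi(\rho)=O(N^{-1/2})$. Also $p(\rho)-q=O(N^{-1/2})$. So $\{\Delta\le1/N\}$ lies in such a box around $\rho_1$.

For the converse, center a box at $\rho_c=(1-1/N)\rho_1+\rho_+/N$, with sides $\delta/N$, $\delta/\sqrt N$ and $\delta$. Conjugate by $\openone-P+\sqrt NP$. This turns $\Xi(\rho_c)$ into a matrix bounded below by a positive constant. It turns $\Xi(\rho-\rho_c)$ into a matrix of norm $O(\delta)$. For a small fixed $\delta$, the box therefore lies in $M$.

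On the box, $p_i-q_i=O(N^{-1/2})$. If $q_i=0$, then nonnegativity at the reflected point $2\rho_c-\rho$ gives $p_i(\rho)\le2p_i(\rho_c)=O(1/N)$. So $\Delta=O(1/N)$ on the box, and (\ref{double}) finishes the proof.
\end{proof}

The separable states form a semialgebraic set, by the theorems of Carath\'eodory and Tarski--Seidenberg. So if $M$ is semialgebraic and $M_s$ contains a state reproducing $q$, then
\begin{equation}\label{gamma}
p_{\rm sep}=N^{-\gamma}e^{O_P(1)},\qquad\gamma=\lambda_{M_s}-\lambda_M .
\end{equation}
Whenever $\gamma>0$, the posterior probability of entanglement tends to one although a separable state explains the data perfectly.

\subsection{Error bars}

A safeguard against this effect follows from the lower bound in Theorem \ref{main}. Before the experiment, choose any list of block models, with weights $w_M\ge0$ summing to one. Define
\begin{equation}\label{region}
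\mathcal R=\Big\{\rho:\ L(\rho)\ge\alpha\sum_Mw_M\,e^{\Omega_M-5\kappa_M/3}\Big\},
\end{equation}
where $\rho$ ranges over all states. With probability at least $1-\alpha$, the true state belongs to $\mathcal R$ for all $N$ simultaneously. This holds for adaptively chosen POVMs, and even if none of the listed models contains $\rho_0$.

Indeed, $\sum_Mw_MZ_M/L(\rho_0)$ is a nonnegative supermartingale starting at one. By Ville's inequality \cite{Ville}, the probability that it ever exceeds $1/\alpha$ is at most $\alpha$. By Theorem \ref{main}, it must do so for $\rho_0$ to leave $\mathcal R$.

This way of building confidence sets is standard \cite{WRB}, and anytime-valid sets have recently been introduced in tomography \cite{CBS}. Theorem \ref{main} replaces each integral by a certified formula, at a cost of at most $3.8\kappa_M$ in its logarithm.

The region $\mathcal R$ is convex, so minimizing the negativity over it is a convex program. A positive minimum certifies entanglement at confidence $1-\alpha$. A simple model, like the substitute prior of Ref.~\cite{LvE}, can thus be used to tighten the error bars without being trusted.

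\section{Examples}\label{sec:examples}

\subsection{Five spin correlations}

We take the two-qubit experiment of Ref.~\cite{LvE}, with settings $XX$, $XY$, $YX$, $YY$ and $ZZ$. The BIC assigns $\lambda=11/2$ to the full model and $\lambda=3/2$ to the Bell-diagonal model. Equation (\ref{formula}) confirms these values for full-rank states in the respective models.

Consider instead the target state $(|00\rangle+|11\rangle)/\sqrt2$. The outcomes $XX=-1$, $YY=+1$ and $ZZ=-1$ never occur. Their projectors span the orthogonal complement of the state, so the kernel is detected. In the full model $\dim\mathcal N_2=9$ and $\dim(\mathcal O+\mathcal N_1)=16$, which gives $\lambda=12$. In the Bell-diagonal model the dimensions are 3 and 4, which gives $\lambda=3$. The BIC therefore overestimates the full model's log-evidence by $\frac{13}2\log N+O_P(1)$. The error of $\Omega$ is below 26 for every $N$.

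Next let phase noise destroy the coherence completely, leaving the separable state
\[
\rho_{\rm cl}=\tfrac12\big(|00\rangle\langle00|+|11\rangle\langle11|\big).
\]
The $ZZ$ outcomes $01$ and $10$ never occur, and they detect the kernels of both $\rho_{\rm cl}$ and $\rho_{\rm cl}^\Gamma$. For two qubits, separability is equivalent to a positive partial transpose (PPT) \cite{Horodecki}, so Eq.~(\ref{formula}) applies to $M_s$ as well.

In the full model, $\mathcal N_2$ consists of the matrix elements within the span of $|01\rangle$ and $|10\rangle$, and has dimension 4. The PPT condition adds the complex coherence $\rho_{00,11}$, raising the dimension to 6. In both cases $\dim(\mathcal O+\mathcal N_1)=16$, because $\openone$, $Z\otimes\openone$, $XX$ and $XY$ span all observables on the support. For Bell-diagonal states the coherence is real, so $\dim\mathcal N_2$ rises from 2 to 3, while $\dim\mathcal O=4$. Table \ref{tab} collects the results.

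\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & BIC & Bell state & \multicolumn{3}{c|}{$\rho_{\rm cl}$}\\
Model & $K/2$ & $\lambda_M$ & $\lambda_M$ & $\lambda_{M_s}$ & $\gamma$\\\hline
All states & $11/2$ & $12$ & $19/2$ & $21/2$ & $1$\\
Bell-diagonal & $3/2$ & $3$ & $5/2$ & $3$ & $1/2$\\\hline
\end{tabular}
\caption{Exact coefficients of $\log N$ for the five correlation measurements. The last column is the decay exponent of the probability of separability.}
\label{tab}
\end{center}
\end{table}

A fully dephased source is thus declared entangled with posterior probability tending to one. The complementary probability is of order $N^{-1}$ in the full model, and of order $N^{-1/2}$ with the Bell-diagonal prior of Ref.~\cite{LvE}. The reason is that the data confine $\rho_{01,01}$ and $\rho_{10,10}$ to order $1/N$, but the coherence only to order $1/\sqrt N$. Separability requires $|\rho_{00,11}|^2\le\rho_{01,01}\,\rho_{10,10}$, which fails on almost all of the remaining volume.

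\subsection{Complete tomography in any dimension}

More settings do not remove the effect. Consider a $d_A\times d_B$ system, the full model, and any tomographically complete measurement that has the computational basis among its settings. Let $\rho_0$ be diagonal in that basis, and let $E$ be the set of pairs $(i,j)$ with nonzero population. The kernel is detected, and $\mathcal O$ contains all functionals.

For the full model, $\mathcal N_2$ is spanned by the elements $\rho_{ij,kl}$ with $(i,j),(k,l)\notin E$. The PPT condition adds those with $(i,l),(k,j)\notin E$. Separable states are PPT, so Eqs.~(\ref{formula}) and (\ref{gamma}) give
\begin{align*}
\gamma\ge\tfrac12\,\#\{(i,j,k,l):\ &(i,l),(k,j)\notin E,\ \text{and}\\
&(i,j)\in E\ \text{or}\ (k,l)\in E\},
\end{align*}
with equality for $2\times2$ and $2\times3$ systems \cite{Horodecki}. The bound is positive whenever some occupied cell has an empty cell both in its row and in its column. For the product state $|00\rangle$ it reads $\gamma\ge(d_A-1)(d_B-1)$.

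\section{Discussion and Conclusions}\label{sec:conc}

We have replaced the BIC by a criterion whose distance from the exact log-evidence is bounded for all data. It needs no knowledge of the rank of the state, and it produces the correct coefficient of $\log N$ automatically.

We have also seen that a posterior probability of entanglement can mislead. It is known in general that posteriors can favor false hypotheses \cite{BMF}, in particular complements of convex sets \cite{Martin}. Equation (\ref{gamma}) shows that for entanglement this can reach certainty at a fixed state, and it gives the rate. The states in our examples are both rank-deficient and on the separable boundary. That is the case which the asymptotic likelihood-ratio analysis of Ref.~\cite{BYE} sets aside. The region (\ref{region}) is valid there as well.

The results have limits. We have not optimized the constants, and when two models differ in $\Omega$ by only a few $\kappa$, sampling is still needed to rank them. For the separable set we have no closed form for $\varphi$, so Theorem \ref{main} does not give an efficient algorithm for $p_{\rm sep}$. The region (\ref{region}) avoids this by using block models only. Equation (\ref{formula}) requires condition (\ref{detect}), although Theorem \ref{main} and Eq.~(\ref{lam}) do not. Finally, nonconvex models, such as states of fixed rank, lie outside our proof.

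\end{document}
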